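# Inquisitive Alternating-Time Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce *inquisitive alternating-time logic*, InqATL\*, a logic for reasoning about which questions agents settle over time. It extends both ATL\* and Ciardelli's inquisitive action logic InqAL. Implication, temporal operators and inquisitive modalities apply to questions without restriction.

We prove that InqATL\* is decidable and has the finite model property over arbitrary concurrent game structures. This remains true when the inquisitive modalities are extended from agents to a family of coalitions in which any two members are disjoint or nested. For every other family both properties fail, although the validities remain recursively enumerable.

The decidability proof rests on a finite representation theorem for actual effectivity functions which preserves, up to a threshold, the number of distinct outcomes of an action. We also confirm a conjecture of Ciardelli by showing that InqAL is doubly exponentially more succinct than socially friendly coalition logic.

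## 1 Introduction

Modal logics of agency usually describe what agents can force. Coalition logic [16] does so for a single step, and ATL\* [1] for long-term goals. Ciardelli's *inquisitive action logic* InqAL [7] also describes what an agent *determines*: its modalities apply to questions, and can say that fixing an action settles an answer. However, InqAL only deals with one action at a time, and [7] names an inquisitive version of ATL as an important goal.

Many ordinary claims call for such a logic. Suppose Nora and Omar write a detective serial, each making some of the decisions about every episode. We may want to say:

> (1) a. Every week, Nora's choice settles whether the next episode is set in London.
>
> b. Nora can see to it that, sooner or later, it is settled whether the case will ever be solved.
>
> c. Nora can keep the detective alive forever without precluding that the case is solved.

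In (1a) and (1b), a question occurs under a temporal operator, which in turn occurs under a quantifier over strategies. To analyze such claims, we treat the set of plays compatible with a strategy as an information state in the sense of inquisitive logic [8]. As time passes, the history so far becomes known and the state shrinks, so questions that were open may become settled.

The resulting logic, InqATL\*($\mathcal H$), has the ATL\* modalities for all coalitions, and the inquisitive modality of InqAL for each coalition in a family $\mathcal H$. A family is *laminar* if any two of its members are disjoint or nested. Our main result is the following.

**Theorem 1.** *Let $\mathcal H$ be a family of coalitions of a finite set of agents, containing $\emptyset$ and all singletons. The following are equivalent:*

1. *$\mathcal H$ is laminar;*
2. *validity in InqATL\*($\mathcal H$) is decidable;*
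3. *InqATL\*($\mathcal H$) has the finite model property.*

*For every $\mathcal H$, the validities are recursively enumerable and model checking on finite models is decidable.*

The decidable cases include the setting of [7], with any number of individual agents. They also include all coalitions of two agents, and the nested units of an organization.

There are two obstacles to decidability. First, inquisitive implication quantifies over arbitrary sets of infinite plays, which goes beyond monadic second-order logic on trees. We show that closed sets suffice. Second, once temporal operators apply to questions, the logic can *count* the outcomes of an action. Worlds that satisfy the same formulas can then no longer be identified. For laminar families we overcome this with a new representation theorem. For the other families, counting yields a test for inequality between worlds, and with it undecidability.

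InqAL is decidable [7], and so is ATL\* [17]. Richer languages, such as Strategy Logic and ATL with strategy contexts, are undecidable [15, 14]. In [14] decidability is recovered by bounding the number of actions or by making games turn-based; we impose neither restriction. Group STIT is also undecidable [12]. The closest temporal system is the inquisitive LTL of Bozzelli, Litak, Mittelmann and Murano [4], which has no strategic modalities and advances all traces in lockstep. They show that it is highly undecidable with strong negation, and decide model checking for a fragment with restricted implications. Our temporal operators instead follow the branching-time idea that the past is settled [18]. Representation theorems for actual effectivity functions were given for individual agents in [2, 7] and for coalitions of two agents in [6]. They start from a given set of outcomes, whereas we must replace an infinite set of outcomes by a finite one.

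We prove the representation theorem in §2 and define the logic in §3. The two halves of Theorem 1 are proved in §4 and §5. In §6 we turn to socially friendly coalition logic, and §7 lists open problems. Two lemmas that use standard techniques are proved in the appendix.

## 2 Representing actual effectivity functions in finite games

Throughout, $\mathcal A$ is a finite non-empty set of agents, and a *coalition* is a subset of $\mathcal A$. The family $\mathcal H$ of coalitions contains $\emptyset$ and all singletons.

**Definition 2.** A *game form* consists of a non-empty set $A_a$ of actions for each agent $a$, a set $U$ of outcomes, and a surjection $\mathrm{out}:\prod_{a}A_a\to U$. A *joint action* of a coalition $C$ is an element of $A_C=\prod_{a\in C}A_a$. Joint actions of $\mathcal A$ are called *profiles*. The *outcome set* of a joint action $x$ is
$$O(x)=\{\mathrm{out}(\tau)\mid \tau\text{ a profile extending }x\}.$$
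The game form is *finite* if all the sets $A_a$ are finite.

Now let the outcomes be colored by a finite set $K$, and fix a threshold $N\ge 2$. For $s\subseteq U$, write $s^k$ for the set of elements of $s$ with color $k$. The *census* of $s$ is the function $k\mapsto\min(N,|s^k|)$. A coalition *can force* $Y\subseteq K$ if it has a joint action all of whose outcomes have colors in $Y$.

**Definition 3.** The *signature* of a colored game form records:

- for each $C\in\mathcal H$, the set of censuses of the sets $O(x)$, for $x\in A_C$;
- for each coalition $E$, the sets of colors that $E$ can force.

We call any list of data of this shape a signature, and say it is *realizable* if it is the signature of some colored game form. For given $K$ and $N$ there are finitely many signatures.

**Theorem 4 (Finite representation).** *If $\mathcal H$ is laminar, every realizable signature is realized by a finite game form.*

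We need a variant of the sunflower lemma [9].

**Lemma 5.** *Let $\mathcal F$ be a family of sets of size at most $d$. There is a finite set $B$ such that, for every $S\in\mathcal F$ and every finite set $Z$, some $S'\in\mathcal F$ satisfies $S'\cap Z\subseteq S\cap B$.*

*Proof.* We use induction on $d$. If every finite set is disjoint from some member of $\mathcal F$, take $B=\emptyset$. Otherwise, some finite set $Z_0$ meets every member. If $d=0$, this means that $\mathcal F$ is empty, and we are done. If $d>0$, then for each $z\in Z_0$ the induction hypothesis gives a set $B_z$ for the family $\mathcal F_z=\{S\setminus\{z\}\mid z\in S\in\mathcal F\}$. Let $B=Z_0\cup\bigcup_z B_z$. Given $S$ and $Z$, pick $z\in S\cap Z_0$ and $S''\in\mathcal F_z$ with $S''\cap Z\subseteq (S\setminus\{z\})\cap B_z$. Then $S'=S''\cup\{z\}$ is as required. ∎

*Proof of Theorem 4.* Let $G$ be a colored game form. Under inclusion, $\mathcal T=(\mathcal H\cup\{\mathcal A\})\setminus\{\emptyset\}$ is a tree with root $\mathcal A$. Its leaves are the singletons, and the children of every other node partition it.

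**Types.** For each pair $(E,Y)$ such that $E$ can force $Y$, fix a joint action $x_{E,Y}$ witnessing this. For $C\in\mathcal T$ and $x\in A_C$, the *tags* of $x$ are those pairs $(E,Y)$ for which $x$ agrees with $x_{E,Y}$ on $C\cap E$. The *type* of $x$ consists of $C$, the census of $O(x)$, and the tags of $x$. There are finitely many types.

Say that $x$ is *small* in color $k$ if $|O(x)^k|<N$. Let $\mathrm{sm}(x)$ be the union of the sets $O(x)^k$ over the colors in which $x$ is small, so that $|\mathrm{sm}(x)|\le N|K|$. For each type, apply Lemma 5 to the family of sets $\mathrm{sm}(x)$ with $x$ of that type. Choose a finite $B\subseteq U$ that is large enough to satisfy the lemma for all types at once, and that has the same census as $U$.

**Positions and runs.** A set $S\subseteq B$ is a *copy* of $x$ if, for every color $k$:

- if $x$ is small in $k$, then $O(x)^k\cap B\subseteq S^k$ and $|S^k|=|O(x)^k|$;
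- otherwise, $S^k=B^k$.

Since $B$ has the census of $U$, copies exist and have the census of $O(x)$. A copy of a profile $\tau$ is a singleton. Its element has the color of $\mathrm{out}(\tau)$, and equals $\mathrm{out}(\tau)$ if $\mathrm{out}(\tau)\in B$.

A pair $(t,S)$ *represents* $x$ if $t$ is the type of $x$ and $S$ is a copy of $x$. A *position at $C$* is a pair that represents some $x\in A_C$. There are finitely many positions. A position at an inner node *fits* given positions at its children if its set is included in each of their sets, and its tags are exactly the tags they have in common. A *run* assigns a position to each node so that the position at every inner node fits those at its children. The *outcome* of a run is the unique element of the set at the root.

Call joint actions $x_1,\dots,x_r$ *separated* if $\mathrm{sm}(x_i)\cap\mathrm{sm}(x_j)\subseteq B$ whenever $i\ne j$.

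**Claim 1.** *Any positions at pairwise disjoint nodes represent some separated joint actions.*

Suppose the positions represent $y_1,\dots,y_r$. By the choice of $B$, we can successively pick $x_i$ of the same type as $y_i$ with
$$\mathrm{sm}(x_i)\cap\big(B\cup\mathrm{sm}(x_1)\cup\dots\cup\mathrm{sm}(x_{i-1})\big)\subseteq \mathrm{sm}(y_i)\cap B.$$
The $x_i$ are separated, and every copy of $y_i$ is a copy of $x_i$. This proves the claim.

**Claim 2.** *Let $\tau$ be a profile and let $C_1,\dots,C_r$ be pairwise disjoint nodes, where $r\ge0$. Suppose the restrictions $\tau|C_i$ are separated and are represented by positions $(t_i,S_i)$. Then these positions extend to a run whose position at each node $C$ represents $\tau|C$.*

*Moreover, if $r=1$ and $\mathrm{out}(\tau)\notin B$, then any element of $S_1\setminus\mathrm{sm}(\tau|C_1)$ with the color of $\mathrm{out}(\tau)$ can be made the outcome of this run.*

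The types of the restrictions $\tau|C$ satisfy the condition on tags. So we only have to construct the sets $S_C$, and we do this one color $k$ at a time. Put $P_C=O(\tau|C)^k$, and call $C$ small if $|P_C|<N$. The sets $P_C$ decrease towards the root, so ancestors of small nodes are small.

For each small $C_i$, fix a bijection $\eta_i:P_{C_i}\to S_i^k$ which is the identity on $P_{C_i}\cap B$. If a node $C$ includes a small $C_i$, set $S_C^k=\eta_i[P_C]$. This does not depend on $i$: if $C$ includes two such nodes, then $P_C\subseteq B$ by separation. If no $C_i$ is small, let $S^k_{\mathcal A}$ be the color-$k$ part of any copy of $\tau$. In either case the nodes treated so far include the root, are closed under taking parents, and satisfy the required inclusions.

Now proceed downwards. Let $D$ be an untreated node whose parent $C$ has been treated. If $D$ is not small, set $S_D^k=B^k$. If $D$ is small, then so is $C$, and
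$$|S_C^k\setminus(P_C\cap B)|=|P_C\setminus B|\le|P_D\setminus B|.$$
Hence $S_C^k\cup(P_D\cap B)$ has at most $|P_D|$ elements. Extend it to a subset $S_D^k$ of $B^k$ with exactly $|P_D|$ elements.

Each $S_C$ is now a copy of $\tau|C$, and $S_{C_i}=S_i$. For the last assertion, let $k$ be the color of $\mathrm{out}(\tau)$. If $C_1$ is small, choose $\eta_1$ to send $\mathrm{out}(\tau)$ to the desired element. Otherwise, choose that element as the copy at the root. This proves the claim.

**The finite game form.** We use modular sums to let any one agent steer a collective choice, as in [16, 7]. Let $m$ be the number of positions. In the new game form $G'$, an action of $a$ consists of a position at $\{a\}$ and a number $n_{a,C}\in\mathbb Z_m$ for each inner node $C$ containing $a$.

By Claims 1 and 2, for any positions at the children of $C$, some position at $C$ fits them. Fix a surjection from $\mathbb Z_m$ onto the set of those that do, and let $\sum_{a\in C}n_{a,C}$ select the position at $C$. In this way a profile determines a run, from the leaves upwards. Its outcome is the outcome of this run, with the color it has in $G$.

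Let $\xi$ be a joint action of any coalition $E$ in $G'$. The maximal nodes $C_1,\dots,C_r$ included in $E$ partition $E$, and $\xi$ determines the positions at them. We have:

> (∗) The outcome set of $\xi$ is the set of outcomes of the runs with these positions at $C_1,\dots,C_r$.

One inclusion is clear. For the other, take such a run. The agents outside $E$ choose their own positions as in the run. At each inner node $C\not\subseteq E$, one agent in $C\setminus E$ adjusts the sum so as to select the position given by the run. Taking $E=\emptyset$, this also shows that every run is determined by some profile.

**The signature is preserved.** By Claim 2 with $r=0$, the set of outcomes of $G'$ is $B$, which has the census of $U$. This settles the coalition $\emptyset$.

Let $C\in\mathcal H$ be non-empty, and suppose a joint action $\xi$ of $C$ determines a position $(t,S)$ representing $x$. Let $R$ be the outcome set of $\xi$. By (∗) and Claim 2,
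$$O(x)\cap B\subseteq R\subseteq S.$$
If $O(x)^k\subseteq B$, then $R^k$ lies between $O(x)^k$ and $S^k$. Otherwise, the last assertion of Claim 2 gives $S^k\setminus\mathrm{sm}(x)\subseteq R$, and so $R^k=S^k$. Thus $R$ has the census of $O(x)$. Conversely, every $x\in A_C$ is represented in some run by Claim 2, so its census occurs for $C$ in $G'$.

Finally, let $E$ be any coalition. Suppose it can force $Y$ in $G$. Let each $a\in E$ choose a position representing $x_{E,Y}|\{a\}$. Every leaf then carries the tag $(E,Y)$, vacuously so outside $E$, and hence the root does too. The position at the root therefore represents a profile extending $x_{E,Y}$, so the outcome has its color in $Y$.

Conversely, suppose $\xi$ forces $Y$ in $G'$. By Claim 1, the positions it determines at $C_1,\dots,C_r$ represent separated joint actions, whose union is some $x\in A_E$. By Claim 2 and (∗), for every profile $\tau$ extending $x$, some outcome of $\xi$ has the color of $\mathrm{out}(\tau)$. So $x$ forces $Y$ in $G$. ∎

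**Corollary 6.** *For every $\mathcal H$, the unrealizable signatures are recursively enumerable, uniformly in $K$ and $N$. If $\mathcal H$ is laminar, realizability is decidable.*

*Proof.* A colored game form is a many-sorted first-order structure, and having a given signature is expressed by a first-order sentence. The first assertion follows from the completeness theorem. In the laminar case, Theorem 4 lets us also enumerate the realizable signatures, by listing finite game forms. ∎

## 3 Inquisitive alternating-time logic

**Syntax.** The formulas of InqATL\*($\mathcal H$) are given by
$$\varphi::=p\mid\bot\mid\varphi\land\varphi\mid\varphi\to\varphi\mid\varphi\sqcup\varphi\mid\mathsf X\varphi\mid\mathsf G\varphi\mid\varphi\,\mathsf U\,\varphi\mid\langle\!\langle E\rangle\!\rangle\varphi\mid\varphi\Rrightarrow_C\varphi,$$
where $p$ ranges over a countably infinite set of atoms, $E$ over all coalitions, and $C$ over $\mathcal H$. The connective $\sqcup$ is inquisitive disjunction. We use these abbreviations:
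$$\neg\varphi:=\varphi\to\bot\qquad \top:=\neg\bot\qquad \varphi\lor\psi:=\neg(\neg\varphi\land\neg\psi)\qquad {?\varphi}:=\varphi\sqcup\neg\varphi$$
$$\mathsf F\varphi:=\top\,\mathsf U\,\varphi\qquad \boxplus_C\varphi:=\top\Rrightarrow_C\varphi\qquad \Diamond_C\varphi:=\neg(\varphi\Rrightarrow_C\bot).$$

**Semantics.** A *concurrent game model* $\mathcal M$ consists of a non-empty set $W$ of worlds, a valuation $V$, and, for each world $w$, a game form with outcomes $O(w)\subseteq W$. We write $\Sigma_C(w)$ for the family of outcome sets of the joint actions of $C$ at $w$. Thus $\Sigma_C$ is the *actual effectivity function* of $C$. The model is *finite* if $W$ and all its game forms are finite.

A *play* is an infinite sequence $\pi=\pi_0\pi_1\cdots$ of worlds with $\pi_{n+1}\in O(\pi_n)$, and a *history* is a non-empty finite prefix of a play. A *strategy* $\sigma$ for $C$ assigns to each history a joint action of $C$ at its last world. We write $\mathrm{Out}(w,\sigma)$ for the set of plays $\pi$ with $\pi_0=w$ and $\pi_{n+1}\in O(\sigma(\pi_0\cdots\pi_n))$ for all $n$.

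A *state* is any set $T$ of plays. The result of updating $T$ with the first $n$ steps of $\pi\in T$ is
$$T^{\pi,n}=\{\rho_n\rho_{n+1}\cdots\mid\rho\in T\text{ and }\rho_i=\pi_i\text{ for all }i\le n\}.$$

**Definition 7 (Support).**

- $T\models p$ iff $\pi_0\in V(p)$ for all $\pi\in T$.
- $T\models\bot$ iff $T=\emptyset$.
- $T\models\varphi\land\psi$ iff $T\models\varphi$ and $T\models\psi$.
- $T\models\varphi\sqcup\psi$ iff $T\models\varphi$ or $T\models\psi$.
- $T\models\varphi\to\psi$ iff every $T'\subseteq T$ that supports $\varphi$ supports $\psi$.
- $T\models\mathsf X\varphi$ iff $T^{\pi,1}\models\varphi$ for all $\pi\in T$.
- $T\models\mathsf G\varphi$ iff $T^{\pi,n}\models\varphi$ for all $\pi\in T$ and all $n$.
- $T\models\varphi\,\mathsf U\,\psi$ iff for each $\pi\in T$ there is an $n$ such that $T^{\pi,n}\models\psi$ and $T^{\pi,i}\models\varphi$ for all $i<n$.
- $T\models\langle\!\langle E\rangle\!\rangle\varphi$ iff for each $\pi\in T$ there is a strategy $\sigma$ for $E$ such that $\{\rho\}\models\varphi$ for all $\rho\in\mathrm{Out}(\pi_0,\sigma)$.
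- $T\models\varphi\Rrightarrow_C\psi$ iff for all $\pi\in T$ and all strategies $\sigma$ for $C$, $\mathrm{Out}(\pi_0,\sigma)\models\varphi$ implies $\mathrm{Out}(\pi_0,\sigma)\models\psi$.

A formula is *valid* if it is supported by every state of every model. The logic has the *finite model property* if every invalid formula fails at some state of a finite model.

A direct induction shows that the empty state supports every formula, and that support is *persistent*, i.e., inherited by subsets. In particular, $T\models\neg\varphi$ iff no singleton included in $T$ supports $\varphi$. A formula headed by one of the last two operators depends only on the initial worlds of the plays, so we may speak of its truth at a world.

On singleton states the connectives are classical, and the temporal operators and $\langle\!\langle E\rangle\!\rangle$ have their usual meaning. So the logic contains all of ATL\*. It also contains InqAL. To translate $\varphi\Rrightarrow_a\psi$, first translate recursively inside $\varphi$ and $\psi$. Then put $\mathsf X$ before each atom and modal subformula of $\varphi$ and $\psi$ that is not within a further modality. A set of plays supports the resulting arguments iff the set of their second worlds supports the original ones in the sense of [7].

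The position of a question matters. The formula $?\mathsf Xp$ asks whether $p$ will hold next. By contrast, $\mathsf X{?\varphi}$ says that after one step it will be settled whether $\varphi$. Writing $a$ for Nora, the claims in (1) become
$$\boxplus_a\mathsf G\,{?\mathsf X\,\mathit{london}},\qquad \Diamond_a\mathsf F\,{?\mathsf F\,\mathit{solved}},\qquad \neg(\mathsf G\,\mathit{alive}\Rrightarrow_a\neg\mathsf F\,\mathit{solved}).$$
The determination operator of [7] extends to temporal questions as $\neg\boxplus_\emptyset\varphi\land\boxplus_C\varphi$.

We now remove the first obstacle mentioned in the introduction. A state $T$ is *closed* if it contains every play all of whose finite prefixes are prefixes of members of $T$. Singletons and the sets $\mathrm{Out}(w,\sigma)$ are closed, and so are finite unions and updates of closed states.

**Lemma 8 (Closed counterexamples).** *If $T\not\models\varphi$, then $T_0\not\models\varphi$ for some closed $T_0\subseteq T$. Consequently, the clause for implication may be restricted to closed subsets.*

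*Proof.* We use induction on $\varphi$. For atoms, $\bot$, and the two strategic modalities, a singleton suffices. Conjunction is immediate. For $\sqcup$, take the union of the two closed counterexamples and use persistence. For $\psi\to\chi$, take $T'\subseteq T$ supporting $\psi$ but not $\chi$. A closed subset of $T'$ that fails to support $\chi$ still supports $\psi$, by persistence.

For the temporal operators, suppose $T^{\pi,n}\not\models\theta$, where $\theta$ is an immediate subformula. Take a closed counterexample included in $T^{\pi,n}$, and prefix its members by $\pi_0\cdots\pi_{n-1}$. This gives a non-empty closed set $T_{n,\theta}\subseteq T$, whose members all begin with $\pi_0\cdots\pi_n$. Its update after $n$ steps does not support $\theta$. This settles $\mathsf X$ and $\mathsf G$.

For $\psi\,\mathsf U\,\chi$, let $\pi\in T$ be a play at which the clause fails. Let $T_0$ be the union of $\{\pi\}$ and all the sets $T_{n,\theta}$ such that $\theta\in\{\psi,\chi\}$ and $T^{\pi,n}\not\models\theta$. By persistence, $T_0^{\pi,n}\not\models\theta$ for all these pairs, so the clause also fails at $\pi$ in $T_0$.

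To see that $T_0$ is closed, let $\rho$ be a limit of its members with $\rho_m\ne\pi_m$ for some $m$. Every member of $T_0$ that agrees with $\rho$ up to $m$ lies in one of the finitely many closed sets $T_{n,\theta}$ with $n<m$. Hence so does $\rho$. ∎

## 4 Decidability and the finite model property

We prove a more general result, about the monadic second-order (MSO) theory of certain trees. Fix a finite set of atoms.

**Definition 9.** The *unfolding* of $\mathcal M$ at $w$ is a labeled tree whose levels alternate between *world nodes* and *choice nodes*. A world node stands for a world and is labeled by the atoms true there. The root stands for $w$. A world node for $v$ has the following children.

- For each $C\in\mathcal H$ and $s\in\Sigma_C(v)$, it has countably infinitely many children labeled $C$. Each of these has exactly one child for each $u\in s$.
- For each coalition $E$ and each $s\subseteq O(v)$ that includes a member of $\Sigma_E(v)$, it has countably infinitely many children labeled $E^\uparrow$. Each of these has countably infinitely many children for each $u\in s$.

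The infinite repetitions hide the information that a signature does not record. MSO formulas may use the child relation and the labels. The next two lemmas are proved in the appendix.

**Lemma 10 (Translation Lemma).** *From $\varphi$ one can compute an MSO sentence $\Psi_\varphi$ which holds in the unfolding of $\mathcal M$ at $w$ iff the set of all plays starting in $O(w)$ does not support $\varphi$.*

**Lemma 11 (Game Lemma).** *From an MSO sentence $\Psi$ one can compute $K$, $N$ and, for each set $\mathcal R$ of signatures over $K$ and $N$, a game $\Gamma(\mathcal R)$ between Builder and Spoiler with the following properties.*

1. *The winner of $\Gamma(\mathcal R)$ is computable, and if Builder wins, she still wins when $\mathcal R$ is enlarged.*
2. *If $\Psi$ holds in some unfolding, and $\mathcal R$ is the set of realizable signatures, then Builder wins $\Gamma(\mathcal R)$.*
3. *If Builder wins $\Gamma(\mathcal R)$ and all members of $\mathcal R$ are realizable, then $\Psi$ holds in some unfolding. If they are all realized by finite game forms, then $\Psi$ holds in an unfolding of a finite model.*

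*It is also decidable whether $\Psi$ holds in the unfolding of a given finite model at a given world.*

**Theorem 12.** *If $\mathcal H$ is laminar, it is decidable whether an MSO sentence holds in some unfolding. If it does, it holds in an unfolding of a finite model. For every $\mathcal H$, the sentences that hold in no unfolding are recursively enumerable.*

*Proof.* Let $\mathcal R$ be the set of realizable signatures. By Lemma 11, $\Psi$ holds in some unfolding iff Builder wins $\Gamma(\mathcal R)$. In the laminar case, $\mathcal R$ is computable by Corollary 6, and the finite model is provided by Theorem 4 and Lemma 11(3).

In general, Corollary 6 gives a computable decreasing sequence of finite sets $\mathcal R_0\supseteq\mathcal R_1\supseteq\cdots$ that is eventually equal to $\mathcal R$. By Lemma 11(1), Builder loses $\Gamma(\mathcal R)$ iff she loses some $\Gamma(\mathcal R_n)$. ∎

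**Corollary 13.** *If $\mathcal H$ is laminar, InqATL\*($\mathcal H$) is decidable and has the finite model property. For every $\mathcal H$, the validities are recursively enumerable, and it is decidable whether the set of plays from a given world of a finite model supports a given formula.*

*Proof.* Suppose some state of $\mathcal M$ does not support $\varphi$. By persistence, neither does the set of all plays of $\mathcal M$. Add a new world at which one agent chooses any world of $\mathcal M$ as the outcome. The unfolding at the new world satisfies $\Psi_\varphi$. Conversely, any model with an unfolding that satisfies $\Psi_\varphi$ refutes $\varphi$. Now apply Theorem 12. For model checking, add a new world whose only outcome is the given one, and use the last assertion of Lemma 11. ∎

## 5 Undecidability for overlapping coalitions

**Theorem 14.** *If $\mathcal H$ is not laminar, validity in InqATL\*($\mathcal H$) is undecidable.*

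Fix $C,D\in\mathcal H$ and agents $a\in C\setminus D$, $b\in C\cap D$ and $c\in D\setminus C$. We reduce from the problem of whether a finite set $\Theta$ of Wang tiles tiles the plane, which is undecidable [3]. The grid is assembled from overlapping dominoes and squares, an idea familiar from two-variable logic with equivalence relations [13]. The main work is to make the logic test whether two worlds are distinct.

**Counting.** Let $\gamma$ be a classical disjunction of atoms and $p$ a further atom. Define
$$\mathit{none}(\gamma):=\mathsf X\neg\gamma,\qquad\qquad \mathit{one}(\gamma):=(\mathsf X\gamma\land\mathsf X\,{?\mathsf Xp})\to{?\mathsf X\mathsf Xp}.$$

**Lemma 15.** *Suppose that at no world in $O(w)$ can $E$ force either $p$ or $\neg p$ in one step. Let $\sigma$ be a strategy for $E$, and let $s$ be the outcome set of its first move at $w$. Then $\mathrm{Out}(w,\sigma)$ supports $\mathit{none}(\gamma)$ iff $s$ contains no $\gamma$-world, and supports $\mathit{one}(\gamma)$ iff $s$ contains at most one $\gamma$-world.*

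*Proof.* The first assertion is clear. A subset of $\mathrm{Out}(w,\sigma)$ supports the antecedent of $\mathit{one}(\gamma)$ iff all its plays have a $\gamma$-world at time 1, and those with the same world at time 1 agree on $p$ at time 2. If $s$ has at most one $\gamma$-world, then all these plays agree on $p$ at time 2, as the consequent requires.

If $s$ has distinct $\gamma$-worlds $u$ and $u'$, the hypothesis gives a play through $u$ with $p$ at time 2, and a play through $u'$ with $\neg p$ at time 2. Together they support the antecedent but not the consequent. ∎

**Colors.** There are eight *sorts*: $\mathsf h_i$, $\mathsf v_j$ and $\mathsf s_{ij}$, for $i,j\in\{0,1\}$. A *label* is a triple $(t,i,j)\in\Theta\times\{0,1\}^2$. It is *even* if $i=j$, and *odd* otherwise. The *data colors* are:

- one color of each sort $\mathsf s_{ij}$;
- a color of sort $\mathsf h_i$ for each set of labels $\{(t,i,j),(t',1-i,j)\}$ such that $t'$ fits to the right of $t$;
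- a color of sort $\mathsf v_j$ for each set of labels $\{(t,i,j),(t',i,1-j)\}$ such that $t'$ fits above $t$.

Each color of the last two kinds has one even and one odd label. The *marker colors* are the triples $(k,i,j)$ consisting of a sort $k$, a *row* $i\in\{0,1,2,*\}$ and a *column* $j\in\{0,1,2\}$, except that $(i,j)=(1,1)$ and $(i,j)=(2,2)$ are excluded.

We use one atom for each color, and speak of *data worlds* and *markers* accordingly. A set of worlds is *even-complete* if it contains exactly one data world of each sort, and those of the four sorts $\mathsf h_i,\mathsf v_j$ all have the same even label. *Odd-complete* is defined in the same way with odd labels. Finally, the *rules* are the pairs
$$(\mathsf h_i,\{\mathsf s_{ij}\}),\qquad(\mathsf v_j,\{\mathsf s_{ij}\}),\qquad(\mathsf s_{ij},\{\mathsf h_i,\mathsf v_j\}).$$

**The formula.** Consider the following conditions on the game form at a world $w$.

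- **(C0)** Every outcome has exactly one color. At no outcome can any of $\{a\},\{b\},\{c\},C,D$ force $p$ or $\neg p$ in one step.
- **(C1)** An outcome set of $a$ that contains a marker of a row other than $*$ is even-complete, and contains no marker of row $*$.
- **(C2)** All worlds in an outcome set of $b$ have the same sort.
- **(C3)** Every outcome set of $c$ is odd-complete, and contains a marker $(k,1,2)$ for each sort $k$.
- **(C4)** All markers in an outcome set of $C$ have the same row. If the set has a marker of row $*$, it contains at least two data worlds.
- **(C5)** All markers in an outcome set of $D$ have the same column. If the set has a marker of column 0, it contains no data world.
- **(C6)** Every outcome set of $C\cap D$ contains a marker of row 2 and a marker of row $*$.
- **(C7)** For each rule $(k,J)$, every outcome set of $\{a,c\}$ contains a marker of row $*$, a marker $(k,1,2)$, or a data world with sort in $J$.

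Condition (C0) is expressible in ATL\*. Conditions (C6) and (C7) are conjunctions of formulas $\neg\langle\!\langle E\rangle\!\rangle\mathsf X\neg\gamma$.

Each of (C1)–(C5) says that all outcome sets of some $E\in\mathcal H$ satisfy a Boolean combination of the two kinds of properties in Lemma 15. Put this combination in conjunctive normal form. Given (C0), each clause is expressed by a formula
$$\varphi_1\land\dots\land\varphi_m\Rrightarrow_E\psi_1\sqcup\dots\sqcup\psi_n,$$
where the $\varphi_i$ and $\psi_j$ have the form $\mathit{none}(\gamma)$ or $\mathit{one}(\gamma)$.

So we can compute a formula $\alpha_\Theta$ which is true at $w$ iff (C0)–(C7) hold. We show that $\neg\alpha_\Theta$ is valid iff $\Theta$ does not tile the plane.

**From a tiling to a model.** Given a tiling of $\mathbb Z^2$, label the point $(m,n)$ by its tile and the parities of $m$ and $n$. For $m\equiv i$ and $n\equiv j$ modulo 2:

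- the dominoes $\{m,m+1\}\times\{n'\}$, with $n'$ arbitrary, are the data worlds of sort $\mathsf h_i$;
- the dominoes $\{m'\}\times\{n,n+1\}$, with $m'$ arbitrary, are those of sort $\mathsf v_j$;
- the squares $\{m,m+1\}\times\{n,n+1\}$ are those of sort $\mathsf s_{ij}$.

A domino is colored by the labels of its points. The data worlds of each sort partition $\mathbb Z^2$, and each contains both an even and an odd point. We add one world for each marker color.

At $w$, agent $a$ chooses an even point $x$ or the symbol $*$, and $c$ chooses an odd point $z$. Agent $b$ chooses a sort $k$ and an ordered pair $e_1,e_2$ of distinct data worlds of that sort. The other agents have a single action.

The row $i$ is $*$ if $a$ chose $*$. Otherwise it is 1, 2 or 0, according to whether $x$ lies in $e_1$, in $e_2$, or in neither. The column $j$ is defined from $z$ in the same way. The outcome is $e_j$ if $j\ne0$ and $i\in\{j,*\}$. Otherwise it is the marker $(k,i,j)$.

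At each outcome, $a$, $b$ and $c$ choose bits. The parity of their sum selects one of two absorbing worlds, exactly one of which satisfies $p$. None of the five coalitions in (C0) contains all three agents, so (C0) holds.

The data worlds in the outcome set of a point are exactly the eight that contain it, which gives the completeness requirements in (C1) and (C3). The row is fixed by $a$ and $b$, and the column by $b$ and $c$. From this, the rest of (C1)–(C6) can be read off the outcome function.

For (C7), consider a rule $(k,J)$. If $a$ chose $*$, then $b$ can produce a marker of row $*$. If $x$ and $z$ lie in distinct data worlds of sort $k$, then $b$ can produce $(k,1,2)$. Otherwise they also share a data world with sort in $J$, because an even and an odd point share an $\mathsf s_{ij}$-square iff they share an $\mathsf h_i$-domino or a $\mathsf v_j$-domino. Agent $b$ can produce that world.

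**From a model to a tiling.** Now suppose (C0)–(C7) hold at a world $w$ of an arbitrary model. Call an action of $a$ *even* if its outcome set contains a marker of a row other than $*$. Call every action of $c$ *odd*. By (C1) and (C3), an even or odd action $x$ has a unique data world $d_k(x)$ of each sort $k$ in its outcome set. It also has a label, of its own parity, common to its four data worlds of sorts $\mathsf h_i,\mathsf v_j$.

**Lemma 16 (Inequality Lemma).** *Suppose the outcome of a profile $\tau$ is a marker $(k,1,2)$. Then $\tau(a)$ is even and $d_k(\tau(a))\ne d_k(\tau(c))$. Moreover, $d_k(\tau(c))=d_k(x)$ for some even action $x$.*

*Proof.* We consider only profiles that agree with $\tau$ on $C\cap D$. By (C2), their outcomes have sort $k$. Put $\tau^1=\tau$. By (C6), there are such profiles $\tau^2$ and $\tau^*$ whose outcomes are markers of rows 2 and $*$. The actions $x_1=\tau^1(a)$ and $x_2=\tau^2(a)$ are even.

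Suppose $\rho$ is such a profile, $j\in\{1,2\}$, and all markers in $O(\rho|D)$ have column $j$. The joint actions $\tau^j|C$ and $\rho|D$ agree on $C\cap D$, so some profile extends both. If its outcome were a marker, it would have row $j$ by (C4), and column $j$. There is no such color. So the outcome is a data world, and
$$d_k(\rho(c))=d_k(x_j).\tag{†}$$
By (C5), this applies to $\rho=\tau$ with $j=2$. Hence $d_k(\tau(c))=d_k(x_2)$.

By (C4), $O(\tau^*|C)$ contains two distinct data worlds. Each is the outcome of a profile $\rho$ that agrees with $\tau$ on $C\cap D$, and so equals $d_k(\rho(c))$. By (C5), $O(\rho|D)$ has no marker of column 0, so the hypothesis of (†) holds for some $j\in\{1,2\}$. Both data worlds therefore belong to $\{d_k(x_1),d_k(x_2)\}$. It follows that $d_k(x_1)\ne d_k(x_2)$. ∎

For actions $x$ and $z$ of opposite parity, write $x\sim_k z$ if $d_k(x)=d_k(z)$. We have three facts.

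1. *Every even or odd action has a $\sim_k$-partner.* For even $x$, take the action of $c$ in a profile that extends $x$ and has outcome $d_k(x)$. For odd actions, use (C3) and Lemma 16.
2. *$x\sim_{\mathsf s_{ij}}z$ iff $x\sim_{\mathsf h_i}z$ or $x\sim_{\mathsf v_j}z$.* Let $(k,J)$ be a rule and suppose $x\sim_kz$. The world provided by (C7) is not a marker of row $*$, by (C1). It is not a marker $(k,1,2)$, by Lemma 16. So $x\sim_l z$ for some $l\in J$.
3. *If $x\sim_{\mathsf h_i}z$ or $x\sim_{\mathsf v_j}z$, the labels of $x$ and $z$ are the two labels of the shared world.* This holds by the definition of their labels.

Take an odd action $g(m_0,n_0)$, where its label is $(t,m_0,n_0)$. Reading subscripts modulo 2, use fact 1 to choose actions $g(m,n)$, for $m\ge m_0$ and $n\ge n_0$, with
$$g(m+1,n_0)\sim_{\mathsf h_m}g(m,n_0),\qquad\qquad g(m,n+1)\sim_{\mathsf v_n}g(m,n).$$
By fact 3, the label of $g(m,n)$ records the parities of $m$ and $n$.

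We show by induction on $n$ that $g(m,n)\sim_{\mathsf h_m}g(m+1,n)$. If this holds for $n$, then by fact 2 the four actions at $\{m,m+1\}\times\{n,n+1\}$ have the same data world of sort $\mathsf s_{mn}$. By fact 2 again, $g(m,n+1)$ and $g(m+1,n+1)$ are related by $\sim_{\mathsf h_m}$ or by $\sim_{\mathsf v_n}$. Their labels have the same last coordinate, so fact 3 excludes the second case.

By fact 3, the tiles in the labels now form a tiling of a quadrant. By compactness, $\Theta$ tiles the plane. This proves Theorem 14. ∎

*Proof of Theorem 1.* Corollary 13 gives the implications from (1) to (2) and (3), as well as the last sentence. Theorem 14 shows that (2) implies (1). If (3) holds, the invalid formulas can be enumerated by checking the sentences $\Psi_\varphi$ on finite models. The valid ones are also enumerable, so (2) holds. ∎

## 6 Connection with Socially Friendly Coalition Logic

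The logic SFCL of Goranko and Enqvist [11] adds to classical propositional logic the formulas $[C](\alpha;\beta_1,\dots,\beta_m)$. Such a formula is true at $w$ if some $s\in\Sigma_C(w)$ is included in the truth set of $\alpha$ and meets the truth set of each $\beta_i$. We call such an $s$ a *witness*.

In the temporal version of this operator, the arguments are path formulas. It says that $C$ has a strategy under which all plays satisfy $\alpha$ and each $\beta_i$ is satisfied by some play. For $C\in\mathcal H$, this is expressed by
$$\neg(\neg\neg\alpha\Rrightarrow_C\neg\beta_1\sqcup\dots\sqcup\neg\beta_m).$$
Theorem 1 therefore has the following consequence.

**Corollary 17.** *The extension of ATL\* by temporal socially friendly operators for a laminar family of coalitions is decidable and has the finite model property.*

Every statement of InqAL can be translated into SFCL, and it is conjectured in [7] that an exponential increase in size is unavoidable. In fact a doubly exponential increase is unavoidable, even if SFCL may use all coalitions and repeated subformulas are counted only once.

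**Proposition 18.** *Suppose there are at least two agents, $a$ and $b$. Every SFCL formula with the same truth conditions as the InqAL formula*
$$\theta_n=\Diamond_a\big(({?p_1}\land\dots\land{?p_n})\to{?q}\big)$$
*has at least $2^{2^n}$ distinct subformulas.*

*Proof.* Let $U$ be the set of valuations of $p_1,\dots,p_n,q$, each regarded as an absorbing world. Let $\mathcal E$ be the family of subsets of $U$ that contain two valuations differing only on $q$. In InqAL, $\theta_n$ says that some outcome set of $a$ contains no two worlds that agree on the $p_i$ and disagree on $q$. For $f:\{0,1\}^n\to\{0,1\}$, let $g_f\subseteq U$ be the graph of $f$.

For $\mathcal F=\mathcal E$ or $\mathcal F=\mathcal E\cup\{g_f\}$, add a root with the following game form. Agent $a$ chooses a set $s\in\mathcal F$, and both $a$ and $b$ choose a number modulo $|U|$. The sum selects an element of $s$ through a fixed surjection. The other agents have a single action. A coalition containing $a$ but not $b$ then has $\mathcal F$ as its family of outcome sets. For all other coalitions, this family does not depend on $\mathcal F$.

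The formula $\theta_n$ is false at the root for $\mathcal E$, and true at the root for $\mathcal E\cup\{g_f\}$. Truth at the worlds in $U$ is the same in all these models. So an equivalent SFCL formula has a subformula $[C](\alpha;\beta_1,\dots,\beta_m)$ for which $g_f$ is a witness and no member of $\mathcal E$ is.

The truth set of $\alpha$ in $U$ includes $g_f$. If the inclusion were proper, this truth set would belong to $\mathcal E$ and would itself be a witness. So it equals $g_f$. Each of the $2^{2^n}$ functions $f$ therefore requires a different subformula $\alpha$. ∎

## 7 Conclusions and future work

Inquisitive action logic can be combined with all of ATL\*, with no restriction on the nesting of questions, while retaining decidability and the finite model property. We have determined exactly to which coalitions its modalities can be extended under these requirements.

Several problems remain. Our proof gives no complexity bound, since the set $B$ in Theorem 4 is obtained non-constructively. The validities are recursively enumerable for every family, but we have not given a Hilbert system. Finally, Theorem 14 uses a temporal operator applied to a question. It does not classify the fragment in which temporal operators apply only to statements.

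## A Appendix: Proofs of the two lemmas in §4

### A.1 Translation Lemma (Lemma 10)

Consider a set $Z$ of nodes such that every node in $Z$ has a child in $Z$, and every choice node in $Z$ has its parent in $Z$. Its *roots* are the members whose parent is not in $Z$. Each world node in $Z$ spells out a history, read along the path in $Z$ that leads to it from a root.

Call $Z$ a *bundle* if distinct world nodes spell out distinct histories. Let $[Z]$ be the set of plays spelled out by the infinite paths in $Z$ from its roots. A single path from a world node is always a bundle. We have the following correspondences.

(a) For a bundle $Z$, the state $[Z]$ is closed. Its closed subsets are the states $[Z']$, where $Z'\subseteq Z$ satisfies the two conditions on children and parents and has its roots among those of $Z$. Each such $Z'$ is a bundle.

(b) Suppose $\pi\in[Z]$, and let $z$ be the node spelling out $\pi_0\cdots\pi_n$. Then $[Z]^{\pi,n}=[Z_z]$, where $Z_z$ is the bundle of nodes reachable from $z$ within $Z$.

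(c) Let $z$ stand for $v$, and let $C\in\mathcal H$. Consider the sets $Z$ with sole root $z$ that contain exactly one child of each of their world nodes, labeled $C$, and all children of each of their choice nodes. These are bundles, since the children of a $C$-node stand for distinct worlds. The corresponding states $[Z]$ are exactly the sets $\mathrm{Out}(v,\sigma)$, for $\sigma$ a strategy for $C$.

(d) The formula $\langle\!\langle E\rangle\!\rangle\varphi$ is true at $v$ iff there is a set as in (c), with $E^\uparrow$ in place of $C$, in which every infinite path $P$ from $z$ satisfies $[P]\models\varphi$. Given a strategy, follow it at all repeated nodes. Given such a set, keep one child for each successor world, and at each history play a joint action whose outcome set is included in the chosen set.

All the quantifications over nodes and sets of nodes in (a)–(d) are expressible in MSO. By recursion on $\varphi$, the clauses of Definition 7 now yield an MSO formula $\varphi^*(Z)$ which holds of a bundle $Z$ iff $[Z]\models\varphi$. For implication we use Lemma 8 and (a). For the temporal operators we use (b), and for the modalities we use (c) and (d).

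Finally, take a bundle as in (c) for the coalition $\emptyset$ at the root of the unfolding, and delete the root and its child. The remaining set $Z$ is a bundle, and $[Z]$ is the set of all plays starting in $O(w)$. The sentence $\Psi_\varphi$ says that some such $Z$ fails to satisfy $\varphi^*$. ∎

### A.2 Game Lemma (Lemma 11)

We follow the standard reduction of automaton emptiness to a one-step problem; see [10] for a general treatment. We use three published results.

An *automaton* has a finite set $Q$ of states, an initial state $q_0$, and a priority for each state. For each state $q$ and label $\lambda$ it has a first-order sentence $\delta(q,\lambda)$, with equality, over unary predicates indexed by $Q$. The acceptance game starts at the root in state $q_0$. At a node with label $\lambda$ in state $q$, Eloise marks each child with a set of states so that $\delta(q,\lambda)$ holds in the set of children. Abelard then chooses a child and one of its marks. A player who cannot move loses. Eloise wins an infinite play iff the largest priority seen infinitely often is even.

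- From an MSO sentence one can compute an automaton that accepts exactly the labeled trees, of arbitrary branching degree, that satisfy it [19].
- In a parity game on any graph, a player with a winning strategy has a positional one [20].
- In a game on a finite graph with an $\omega$-regular winning condition, the winner is computable and has a finite-memory winning strategy [5].

Fix an automaton for $\Psi$.

**Two rounds at a time.** Call $L\subseteq O(v)\times Q\times Q$ *legal* at $(v,q)$ if Eloise can play two rounds from a node for $v$ in state $q$ with the following guarantee. Whenever the play passes through states $q'$ and $q''$ and reaches a node for $u$, the triple $(u,q',q'')$ is in $L$.

In the *two-round game* on $\mathcal M$, Eloise chooses a legal set $L$ at $(v,q)$. Abelard chooses $(u,q',q'')\in L$, and play continues from $(u,q'')$. Both $q'$ and $q''$ count towards the parity condition. Nodes for the same world have isomorphic subtrees, so each game can simulate the other. Hence $\Psi$ holds in the unfolding at $w$ iff Eloise wins the two-round game from $(w,q_0)$.

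Given $L$, call $q'$ *safe* at a choice node with label $\lambda$ if its children can be marked so that $\delta(q',\lambda)$ holds, with each child for $u$ receiving only states $q''$ such that $(u,q',q'')\in L$. Then $L$ is legal at $(v,q)$ iff the children of a node for $v$ can be marked with safe states so as to satisfy the transition sentence for $q$.

Both conditions ask for a marking of a set that carries only unary predicates. Let $r$ bound the quantifier ranks of the transition sentences. A sentence of rank $r$ counts each combination of predicates only up to $r$. So the existence of a suitable marking can be decided from the sizes of the given classes of children, counted up to
$$N=\max(2,\;r\cdot2^{|Q|}).$$
In particular, for a finite model the two-round game is a computable finite parity game. This proves the last assertion of the lemma.

**Colors and adequacy.** Let $K$ be the set of pairs $(\lambda,R)$, where $\lambda$ is a set of atoms and $R\subseteq Q^3$. A state is *active* in $(\lambda,R)$ if it is the last coordinate of a triple in $R$. Given a coloring $u\mapsto(\lambda_u,R_u)$ of $O(v)$, put
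$$L_q=\{(u,q',q'')\mid(q,q',q'')\in R_u\}.$$

Whether $L_q$ is legal at $(v,q)$ can be computed from $q$, the atoms true at $v$, and the signature of the colored game form at $v$. Indeed, the safe states at a choice node are determined by its label and the census of its children. For $C$-nodes, the censuses that occur are listed in the signature. For $E^\uparrow$-nodes, they are the functions equal to $N$ on $Y$ and to 0 elsewhere, where $Y$ is a set of occurring colors that $E$ can force. Each kind of choice node occurs infinitely often if it occurs at all, so no further information is needed.

Call a signature *adequate* for $(\lambda,R)$ if this computation, with atoms $\lambda$, succeeds for every active state $q$.

**The game.** In $\Gamma(\mathcal R)$, Builder first chooses a color $k_0=(\lambda,\{(q_0,q_0,q_0)\})$. At a color $k_n=(\lambda_n,R_n)$, she chooses an adequate signature from $\mathcal R$, and loses if there is none. Spoiler then chooses $k_{n+1}$ among the colors that occur in it, i.e., that have a positive count in the entry for $\emptyset$.

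A *thread* is an infinite sequence $q_0,q_1',q_1,q_2',q_2,\dots$ such that $(q_{n-1},q_n',q_n)\in R_n$ for all $n\ge1$. Builder wins an infinite play iff every thread satisfies the parity condition. This is an $\omega$-regular condition, and enlarging $\mathcal R$ only gives Builder more moves. This proves (1).

For (2), fix a positional winning strategy $L(v,q)$ for Eloise from $(w,q_0)$. Builder keeps track of a world $v_n$ with atoms $\lambda_n$, starting from $v_0=w$. She maintains that, for each state $q$ active in $k_n$, the pair $(v_n,q)$ is reachable under Eloise's strategy. She colors each $u\in O(v_n)$ by its atoms and the relation
$$R_u=\{(q,q',q'')\mid q\text{ is active in }k_n\text{ and }(u,q',q'')\in L(v_n,q)\},$$
and plays the resulting signature. It is adequate, since $L_q=L(v_n,q)$ for active $q$. She lets $v_{n+1}$ be a world of the color that Spoiler chooses. Every thread then comes from a play that follows Eloise's strategy, so Builder wins.

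For (3), take a finite-memory winning strategy for Builder. We may assume that each reachable memory state $\mu$ records the current color and the signature she plays. Let $G_\mu$ be a colored game form realizing that signature, chosen so that the sets of outcomes of different $G_\mu$ are disjoint.

The worlds of our model are these outcomes, together with a new world $w$. Assign to $w$ the initial memory state. Assign to an outcome $u$ of $G_\mu$ the memory state reached from $\mu$ when Spoiler chooses the color of $u$. A world with memory state $\mu$ receives the game form $G_\mu$ and the atoms of the current color of $\mu$.

In the two-round game from $(w,q_0)$, let Eloise always choose $L_q$. The current state is always active, so these moves are legal by adequacy. Every infinite play gives a thread of a play won by Builder. Hence Eloise wins, and the unfolding at $w$ satisfies $\Psi$. If all the $G_\mu$ are finite, so is the model. ∎

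## References

[1] R. Alur, T. A. Henzinger and O. Kupferman. Alternating-time temporal logic. *Journal of the ACM* 49(5), 2002.

[2] J. van Benthem, N. Bezhanishvili and S. Enqvist. A new game equivalence, its logic and algebra. *Journal of Philosophical Logic* 48(4), 2019.

[3] R. Berger. The undecidability of the domino problem. *Memoirs of the AMS* 66, 1966.

[4] L. Bozzelli, T. Litak, M. Mittelmann and A. Murano. Inquisitive team semantics of LTL. arXiv:2505.10700.

[5] J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Transactions of the AMS* 138, 1969.

[6] Z. Chen, F. Ju and T. Ågotnes. Representation theorems for actual and alpha powers over two-agent general concurrent game frames. arXiv:2603.04160, 2026.

[7] I. Ciardelli. Inquisitive action logic. *AiML 2026*. arXiv:2606.31866.

[8] I. Ciardelli. *Inquisitive Logic: Consequence and Inference in the Realm of Questions*. Springer, 2023.

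[9] P. Erdős and R. Rado. Intersection theorems for systems of sets. *Journal of the London Mathematical Society* 35, 1960.

[10] G. Fontaine, R. Leal and Y. Venema. Automata for coalgebras: an approach using predicate liftings. *ICALP 2010*.

[11] V. Goranko and S. Enqvist. Socially friendly and group protecting coalition logics. *AAMAS 2018*.

[12] A. Herzig and F. Schwarzentruber. Properties of logics of individual and group agency. *Advances in Modal Logic* 7, 2008.

[13] E. Kieroński and M. Otto. Small substructures and decidability issues for first-order logic with two variables. *Journal of Symbolic Logic* 77(3), 2012.

[14] F. Laroussinie and N. Markey. Satisfiability of ATL with strategy contexts. *GandALF 2013*. arXiv:1307.4478.

[15] F. Mogavero, A. Murano, G. Perelli and M. Y. Vardi. Reasoning about strategies: on the satisfiability problem. *Logical Methods in Computer Science* 13(1), 2017.

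[16] M. Pauly. A modal logic for coalitional power in games. *Journal of Logic and Computation* 12(1), 2002.

[17] S. Schewe. ATL\* satisfiability is 2EXPTIME-complete. *ICALP 2008*.

[18] R. H. Thomason. Indeterminist time and truth-value gaps. *Theoria* 36, 1970.

[19] I. Walukiewicz. Monadic second-order logic on tree-like structures. *Theoretical Computer Science* 275, 2002.

[20] W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science* 200, 1998.
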